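\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\nld}[1]{\|#1\|_{L^2}}
\newcommand{\nlr}[1]{\|#1\|_{L^r}}
\newcommand{\nhu}[1]{\|#1\|_{H^1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[High speed multi-solitons from conservation of energy]
{High speed excited multi-solitons from conservation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35Q51}
\keywords{Multi-solitons, nonlinear Schr\"odinger equations, excited states}

\begin{abstract}
C\^ote and Le Coz proved that the energy-subcritical equation
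\[
i\partial_t u+\Delta u+f(u)=0
\]
has a solution converging exponentially in $H^1(\Rd)$ to any given sum of
solitons, excited or not, whose relative speeds are large. We give a short
proof of their theorem, for the same nonlinearities and with no loss in the
rate. It uses only the Lipschitz continuity of the flow in $L^2$ and the
conservation of the total energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting of the problem}

Let $d\geq1$. This note is about the equation
\begin{equation}\label{eq:nls}\tag{NLS}
iu_t+\Delta u+f(u)=0,\qquad f(z)=g(|z|^2)z,
\end{equation}
for a complex-valued function $u$ of $(t,x)\in\R\times\Rd$. A \emph{bound
state} of frequency $\w>0$ is a non-zero solution $\Phi\in H^1(\Rd)$ of
\begin{equation}\label{eq:snls}
-\Delta\Phi+\w\Phi-f(\Phi)=0.
\end{equation}
The bound states of least action are the \emph{ground states}, and the others
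are the \emph{excited states}. Fix $N\geq2$ bound states $\Phi_j$, of
frequencies $\w_j$. For any $\gamma_j\in\R$ and $x_j,v_j\in\Rd$, the
\emph{solitons}
\[
R_j(t,x):=\Phi_j(x-v_jt-x_j)\,
e^{i(\frac12v_j\cdot x-\frac14|v_j|^2t+\w_jt+\gamma_j)}
\]
solve \eqref{eq:nls}. Write $R:=\sum_{j=1}^NR_j$. The problem is to find a
\emph{multi-soliton}, that is, a solution $u$ with $u(t)-R(t)\to0$ in $H^1$ as
$t\to+\infty$.

\subsection*{History and known results}

Outside the integrable case, multi-solitons go back to Merle \cite{Me90}, who
treated the $L^2$-critical power. For ground states, they were constructed by
Martel and Merle \cite{MaMe06} below this power and by C\^ote, Martel and Merle
\cite{CoMaMe11} above it.

C\^ote and Le Coz \cite[Theorem 1]{CoLC11} allowed arbitrary bound states and
general $\mathcal C^1$ nonlinearities, provided the relative speeds are large.
Their proof selects a direction along which the solitons separate, localizes
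the mass and the momentum around each soliton, and bounds the time variation of
these quantities. It then uses the coercivity of a localized Hessian, up to
finitely many directions, and ends with a compactness argument.

A second construction is due to Le Coz, Li and Tsai
\cite[Theorems 1.7 and 1.9]{LeLiTs15}; both are surveyed in \cite{LeTs14}. It
is a contraction argument, with Strichartz estimates for $u-R$ and for
$\nabla(u-R)$. Because the equation is differentiated, it needs H\"older
continuity of $df$. The hypothesis made there is that $g$ is $\mathcal C^2$ on
$(0,+\infty)$ with $|sg'(s)|+|s^2g''(s)|\leq C(s^{\alpha_1}+s^{\alpha_2})$ for
some positive subcritical exponents $\alpha_1,\alpha_2$. This leaves out some
nonlinearities of \cite{CoLC11}, such as $g(s)=2/\log(e+1/s)$. The rate of
convergence is stated with an unspecified constant in the exponent.

\subsection*{Statement of the result}

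Our hypotheses are the first two of \cite{CoLC11}.
\begin{itemize}
\item[(A1)] $g:[0,+\infty)\to\R$ is continuous, is $\mathcal C^1$ on
$(0,+\infty)$, vanishes at $0$, and $sg'(s)\to0$ as $s\to0$.
\item[(A2)] For some $p>1$, with $p<1+\frac4{d-2}$ when $d\geq3$, one has
$|s^2g'(s^2)|\leq Cs^{p-1}$ for all $s\geq1$.
\end{itemize}
As in \cite{CoLC11}, we put
\[
\w_\star:=\frac12\min_j\w_j,\qquad v_\star:=\frac19\min_{j\neq k}|v_j-v_k|.
\]

\begin{thm}\label{thm:1}
Under \textup{(A1)--(A2)}, there is $v_\sharp=v_\sharp(\Phi_1,\dots,\Phi_N)>0$
with the following property. For every choice of $(\gamma_j,x_j,v_j)$ with
$v_\star>v_\sharp$, there are $T_0\geq0$ and a solution
$u\in\mathcal C([T_0,+\infty),H^1)$ of \eqref{eq:nls} such that
\begin{equation}\label{eq:main}
\nhu{u(t)-R(t)}\leq e^{-\w_\star^{1/2}v_\star t}\qquad\text{for all }t\geq T_0.
\end{equation}
\end{thm}

\begin{rmk}
In \cite[Theorem 1]{CoLC11} the speed condition is
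$v_\star>\alpha^{-1}v_\sharp$ and the bound is
$e^{-\alpha\w_\star^{1/2}v_\star t}$, for an explicit
$\alpha=\alpha(d,N)\in(0,1)$. That statement therefore follows from
Theorem~\ref{thm:1}. The focusing hypothesis (A3) of \cite{CoLC11} serves to
produce bound states, and is not needed once they are given. The instability
results of \cite{CoLC11} are not discussed here.
\end{rmk}

\subsection*{Scheme of proof and comments}

The sum $R$ solves \eqref{eq:nls} up to an error of size $e^{-\lambda t}$ in
$L^2$, where $\lambda=4\w_\star^{1/2}v_\star$. The flow amplifies $L^2$ errors
at an exponential rate $K$ which does not depend on the velocities. Hence, when
$\lambda>K$, a solution $u$ which equals $R$ at a late time satisfies
$\nld{u-R}\lesssim e^{-\lambda t}$ at earlier times, as long as it stays near
$R$ in $H^1$.

The simplification is in the control of the $H^1$ norm. Expanding the total
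energy $E$ around $R$ gives
\[
\nhu{u-R}^2\lesssim|E(u)-E(R)|+\nld{u-R}\lesssim e^{-\lambda t}.
\]
A term linear in $u-R$ appears because $R$ is not a critical point of $E$. The
localized masses and momenta of \cite{CoLC11} are there to cancel this term. We
keep it, and bound it by the Cauchy--Schwarz inequality. This costs half of the
exponent, which is harmless: the $L^2$ estimate requires no decay of the $H^1$
norm, and $\lambda/2$ is still twice the exponent in \eqref{eq:main}. As a
result, the proof uses no cut-off function, no Hessian and no derivative of the
equation. The approximating solutions form a Cauchy sequence, so no tightness
argument is needed either.

The ingredients have the following origins. Solving backward from $R$ is the
scheme of \cite{Me90,MaMe06}. The idea that high speed controls the $L^2$ norm
is from \cite{CoLC11}, and it was combined with Strichartz estimates in
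\cite{LeLiTs15}. Lemma~\ref{lem:stab} is Kato's difference estimate
\cite{Ka87}, iterated in time as Holmer, Marzuola and Zworski do for fast
solitons \cite{HoMaZw07}. For the logarithmic equation, Ferriere \cite{Fe21}
uses an $L^2$ Lipschitz bound to pass to the limit and to prove uniqueness, as
we do; his $H^1$ estimate relies on localized conservation laws. Finally,
deducing $H^1$ convergence from convergence in $L^2$ and of the energy is a
classical device of the Cauchy theory \cite[Chapter 3]{Ca03}. Our observation
is that its quantitative form suffices for Theorem~\ref{thm:1}.

Section~\ref{sec:existence} contains the proof of the theorem, and the appendix
contains that of Lemma~\ref{lem:stab}.

\section{Existence}\label{sec:existence}

We write $(a,b):=\operatorname{Re}\int_{\Rd}a\bar b\,dx$ and $r:=p+1$, so that
$H^1\subset L^r$. Integrating (A2) and using (A1), we get
$|g(s^2)|+|s^2g'(s^2)|\leq C(1+s^{p-1})$ for $s>0$. Hence
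\begin{equation}\label{eq:lip}
|f(a)-f(b)|\leq C_f(1+|a|^{p-1}+|b|^{p-1})|a-b|\qquad\text{for }a,b\in\C.
\end{equation}
The energy is the $\mathcal C^1$ functional on $H^1$ given by
\[
E(u):=\frac12\nld{\nabla u}^2-\int_{\Rd}F(u)\,dx,\qquad
F(z):=\int_0^{|z|}g(s^2)s\,ds.
\]
The gradient of $F$ on $\C=\R^2$ is $f$, and $E'(u)=-\Delta u-f(u)$.

We use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Cauchy problem} \cite[Chapter 4]{Ca03}. Any datum in $H^1$
generates a unique maximal solution of \eqref{eq:nls}, continuous with values
in $H^1$ on an open interval. Its energy is constant, and its $H^1$ norm tends
to infinity at any finite endpoint of the interval.

\item[(F2)] \emph{Strichartz estimate} \cite[Theorem 2.3.3]{Ca03}. Define $q$
by $\frac2q=\frac d2-\frac dr$; by (A2), $2<q<\infty$. If $J$ is a compact
interval, $b\in J$, and $w\in\mathcal C(J,H^1)$ solves
$iw_t+\Delta w=G_1+G_2$, then
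$\|w\|_{S(J)}:=\|w\|_{L^\infty(J,L^2)}+\|w\|_{L^q(J,L^r)}$ satisfies
\[
\|w\|_{S(J)}\leq
C_S\big(\nld{w(b)}+\|G_1\|_{L^1(J,L^2)}+\|G_2\|_{L^{q'}(J,L^{r'})}\big),
\]
where $C_S$ depends only on $d$ and $p$.

\item[(F3)] \emph{Decay of bound states} \cite[Section 3.3]{BeSh91},
\cite[Section 8.1]{Ca03}. A bound state of frequency $\w$ satisfies
$e^{\mu|x|}\Phi\in L^\infty$ for every $\mu\in(0,\sqrt\w)$.
\end{itemize}
By (F3) and \eqref{eq:lip} we have $f(\Phi_j)\in L^2$, so $\Phi_j\in H^2$ by
\eqref{eq:snls}. Therefore $R\in\mathcal C(\R,H^2)\cap\mathcal C^1(\R,L^2)$ and
\begin{equation}\label{eq:R}
\sup_{t\in\R}\big(\|R(t)\|_{L^\infty}+\|R(t)\|_{H^2}+\nld{R_t(t)}\big)<+\infty.
\end{equation}

\subsection{Approximate solutions and their convergence}

The threshold $v_\sharp$ comes from the following lemma, proved in the
appendix.

\begin{lem}[$L^2$-stability]\label{lem:stab}
For every $M>0$ there is $K=K(M,d,f)>0$ with the following property. Let $I$ be
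an interval, $h\in\mathcal C(I,L^2)$, and let $u,\tilde u\in\mathcal C(I,H^1)$
satisfy, on $I$,
\[
iu_t+\Delta u+f(u)=0,\qquad i\tilde u_t+\Delta\tilde u+f(\tilde u)=h,\qquad
\nlr{u},\,\nlr{\tilde u}\leq M.
\]
Then for all $s,t\in I$,
\[
\nld{(u-\tilde u)(t)}\leq Ke^{K|s-t|}\nld{(u-\tilde u)(s)}
+K\left|\int_t^se^{K|\sigma-t|}\nld{h(\sigma)}\,d\sigma\right|.
\]
\end{lem}

From now on, $K$ is the constant associated with $M:=1+\sum_j\nlr{\Phi_j}$.
Note that $\nlr{R(t)}\leq M-1$, whatever the velocities. We set
\[
\mu:=\w_\star^{1/2},\qquad v_\sharp:=K/\mu,\qquad\lambda:=4\mu v_\star.
\]
Since $\Phi_j$ determines $\w_j$, the number $v_\sharp$ depends only on the
equation and on $\Phi_1,\dots,\Phi_N$. We fix parameters with
$v_\star>v_\sharp$, so that $\lambda>K$. The constants $C$, $C_0$ and $\e$ below
may depend on all these parameters, including the velocities, but not on time
or on the index $n$.

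For each integer $n$, let $u_n$ be the maximal solution of \eqref{eq:nls} with
$u_n(n)=R(n)$, and let $w_n:=u_n-R$.

\begin{prop}[Uniform estimates]\label{prop:unif}
There are $T_0\geq0$ and $C_0>0$ such that, for every $n>T_0$, the solution
$u_n$ exists on $[T_0,n]$ and satisfies there $\nlr{u_n(t)}\leq M$ and
\begin{equation}\label{eq:unif}
\nld{w_n(t)}+\nhu{w_n(t)}^2\leq C_0e^{-\lambda t}.
\end{equation}
\end{prop}

We first deduce the theorem, and prove the proposition in
Section~\ref{sec:unif}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
At time $n$ we have $u_{n+1}-u_n=w_{n+1}$. So Lemma~\ref{lem:stab} with $h=0$
and \eqref{eq:unif} give
\[
\nld{u_{n+1}(T_0)-u_n(T_0)}\leq Ke^{K(n-T_0)}\nld{w_{n+1}(n)}
\leq KC_0e^{-(\lambda-K)n}.
\]
This is summable, so $u_n(T_0)$ converges in $L^2$. The sequence is bounded in
$H^1$, hence its limit belongs to $H^1$. Let $u$ be the solution with this
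datum at time $T_0$, and let $[T_0,T^\star)$ be its forward interval of
existence.

Fix $t\in[T_0,T^\star)$. On $[T_0,t]$, the functions $u$ and $u_n$ ($n>t$) have
a common bound in $L^r$. Lemma~\ref{lem:stab}, applied with that bound, shows
that $u_n(t)\to u(t)$ in $L^2$. By \eqref{eq:unif} the convergence also holds
weakly in $H^1$, and
\[
\nhu{u(t)-R(t)}\leq\liminf_{n\to\infty}\nhu{w_n(t)}
\leq C_0^{1/2}e^{-2\mu v_\star t}.
\]
In particular $u$ is bounded in $H^1$, so $T^\star=+\infty$ by (F1). Increasing
$T_0$ until $C_0^{1/2}e^{-\mu v_\star T_0}\leq1$ gives \eqref{eq:main}.
\end{proof}

\begin{rmk}
The solution $u$ is the only one with $\nhu{u(t)-R(t)}=o(e^{-Kt})$, and in
particular the only one satisfying \eqref{eq:main}. Indeed, two such solutions
are bounded by $M$ in $L^r$ for large times, and we may let $s\to+\infty$ in
Lemma~\ref{lem:stab}. For smoother nonlinearities, uniqueness of this kind was
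obtained in \cite{LeLiTs15}.
\end{rmk}

\subsection{Uniform backward estimates}\label{sec:unif}

We need two lemmas on the profile $R$. The first says that it almost solves the
equation, and as a consequence has almost constant energy. Set
\[
H:=iR_t+\Delta R+f(R)=f(R)-\sum_{j=1}^Nf(R_j)\in\mathcal C(\R,L^2).
\]

\begin{lem}[Interaction]\label{lem:inter}
For $0\leq t\leq s$,
\[
\nld{H(t)}\leq Ce^{-\lambda t}\qquad\text{and}\qquad
|E(R(s))-E(R(t))|\leq Ce^{-\lambda t}.
\]
\end{lem}

\begin{proof}
Given $(t,x)$, choose $k$ minimizing $|x-v_kt|$. For $j\neq k$ we have
$9v_\star t\leq|v_j-v_k|t\leq2|x-v_jt|$, whence
$\frac89\mu|x-v_jt|\geq\lambda t$. The $R_j$ are bounded, $f$ is Lipschitz on
bounded sets and $f(0)=0$. So (F3) yields
\begin{align*}
|H(t,x)|&\leq|f(R)-f(R_k)|+\sum_{j\neq k}|f(R_j)|\leq C\sum_{j\neq k}|R_j|\\
&\leq C\sum_{j\neq k}e^{-\mu|x-v_jt|}
\leq Ce^{-\lambda t}\sum_{j=1}^Ne^{-\frac\mu9|x-v_jt|}.
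\end{align*}
Taking the $L^2$ norm proves the first estimate. Next, $E'(R)=iR_t-H$. The
regularity of $R$ in \eqref{eq:R} justifies the chain rule, which gives
\[
\frac d{dt}E(R)=(iR_t-H,R_t)=-(H,R_t).
\]
The right-hand side is $O(e^{-\lambda t})$ by \eqref{eq:R}, and the second
estimate follows by integration.
\end{proof}

The second lemma replaces the coercivity of the localized Hessian.

\begin{lem}[Expansion of the energy]\label{lem:energy}
There is $\e>0$ such that, for all $t\in\R$ and all $w\in H^1$ with
$\nhu{w}\leq\e$, we have $\nlr{R(t)+w}\leq M$ and
\[
\nhu{w}^2\leq4\,|E(R(t)+w)-E(R(t))|+C\nld{w}.
\]
\end{lem}

\begin{proof}
Let $\nhu{w}\leq1$. Expanding the square and integrating by parts, we find
\[
\frac12\nld{\nabla w}^2
=E(R+w)-E(R)+(\Delta R,w)+\int_{\Rd}\big(F(R+w)-F(R)\big)\,dx.
\]
Since $|f(z)|\leq C(|z|+|z|^p)$ and $R$ is bounded, the mean value theorem
gives
\[
|F(R+w)-F(R)|\leq C\big(|R||w|+|w|^2+|w|^{p+1}\big).
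\]
By \eqref{eq:R}, the Cauchy--Schwarz and Sobolev inequalities, and
$\nld{w}^2\leq\nld{w}$, we obtain
\[
\nhu{w}^2\leq2\,|E(R+w)-E(R)|+C\nld{w}+C\nhu{w}^{p+1}.
\]
As $p>1$, we can choose $\e\in(0,1]$ so small that, for $\nhu{w}\leq\e$, the
last term is at most $\frac12\nhu{w}^2$ and $\nlr{w}\leq1$. Both conclusions
follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $t\in[0,n]$ be such that
\begin{equation}\label{eq:boot}
u_n\text{ exists on }[t,n]\quad\text{and}\quad
\nhu{w_n}\leq\e\text{ on }[t,n].
\end{equation}

\emph{Step 1: $L^2$-control.} By Lemma~\ref{lem:energy}, $u_n$ and $R$ are
bounded by $M$ in $L^r$ on $[t,n]$. Apply Lemma~\ref{lem:stab} with
$\tilde u=R$, $h=H$ and $s=n$. Since $w_n(n)=0$ and $\lambda>K$,
Lemma~\ref{lem:inter} gives
\[
\nld{w_n(t)}\leq C\int_t^ne^{K(\sigma-t)}e^{-\lambda\sigma}\,d\sigma
\leq Ce^{-\lambda t}.
\]

\emph{Step 2: $H^1$-control.} By conservation of energy,
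$E(u_n(t))=E(R(n))$. So Lemmas~\ref{lem:energy} and~\ref{lem:inter} and Step~1
give
\[
\nhu{w_n(t)}^2\leq4\,|E(R(n))-E(R(t))|+C\nld{w_n(t)}\leq Ce^{-\lambda t}.
\]
Thus \eqref{eq:boot} implies \eqref{eq:unif}, with $C_0$ independent of $t$
and $n$.

\emph{Step 3: continuity argument.} Choose $T_0\geq0$ with
$C_0e^{-\lambda T_0}\leq\e^2/4$, and let $n>T_0$. Let $t^\dagger$ be the
infimum of the times $t\in[T_0,n]$ for which \eqref{eq:boot} holds. Since
$w_n(n)=0$, we have $t^\dagger<n$. On $(t^\dagger,n]$, \eqref{eq:unif} gives
$\nhu{w_n}\leq\e/2$. By (F1), $u_n$ is then defined in a neighborhood of
$t^\dagger$, and by continuity $\nhu{w_n}\leq\e$ near $t^\dagger$. Hence
$t^\dagger=T_0$ and \eqref{eq:boot} holds with $t=T_0$, which proves the
proposition.
\end{proof}

\appendix

\section{Stability in $L^2$}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The symmetry $u(t)\mapsto\bar u(-t)$ allows us to assume $t<s$. Set
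\[
w:=u-\tilde u,\qquad V:=|u|^{p-1}+|\tilde u|^{p-1},\qquad
G:=\frac{f(\tilde u)-f(u)}{1+V},
\]
so that $iw_t+\Delta w=(G-h)+VG$. By \eqref{eq:lip}, $|G|\leq C_f|w|$. Since
$\frac1{r'}=\frac{p-1}r+\frac1r$, H\"older's inequality gives
$\|VG\|_{L^{r'}}\leq2C_fM^{p-1}\nlr{w}$. Therefore, on any $J=[a,b]\subset I$
of length at most $\tau$, (F2) yields
\[
\|w\|_{S(J)}\leq C_S\big(\nld{w(b)}+\|h\|_{L^1(J,L^2)}\big)
+C_SC_f\big(\tau+2M^{p-1}\tau^{1-\frac2q}\big)\|w\|_{S(J)}.
\]
The norm $\|w\|_{S(J)}$ is finite because $w\in\mathcal C(J,H^1)$. As $q>2$, we
can fix $\tau=\tau(M,d,f)>0$ so that its coefficient on the right is at most
$\frac12$. With $B:=2\max(C_S,1)$, we get
\[
\nld{w(a)}\leq B\nld{w(b)}+B\int_a^b\nld{h(\sigma)}\,d\sigma.
\]
Let $m:=\lceil(s-t)/\tau\rceil$ and $t_k:=\min(t+k\tau,s)$ for $0\leq k\leq m$.
Applying the last inequality on each $[t_k,t_{k+1}]$ gives
\[
\nld{w(t)}\leq B^m\nld{w(s)}
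+\sum_{k=0}^{m-1}B^{k+1}\int_{t_k}^{t_{k+1}}\nld{h(\sigma)}\,d\sigma.
\]
Take $K:=\max(B,\tau^{-1}\log B)$. For $0\leq k\leq m-1$ and $\sigma\geq t_k$
we have $B^{k+1}\leq Ke^{Kk\tau}\leq Ke^{K(\sigma-t)}$. In particular
$B^m\leq Ke^{K(s-t)}$, and the lemma follows.
\end{proof}

\end{document}
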